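\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbst}{\subseteq}
\newcommand{\spst}{\supseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\cat}{{}^\frown}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[On closure-preserving bases]{On closure-preserving bases in topological groups and spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
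We prove that every stratifiable topological group has a
$\sigma$-closure-preserving base. Thus, Ceder's $M_3$ versus $M_1$ problem
has a positive solution for groups, and in particular for function spaces.
For groups with the Pytkeev property, or just with one nonclosed countable
subset, monotone normality suffices.
We also prove that a space is stratifiable exactly when its countable power
has a $\sigma$-closure-preserving base.
\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a Tychonoff space, and $\N=\{1,2,\dots\}$.
The neutral element of a group is denoted by $e$.
We write $C_k(X)$ for the group of continuous real-valued functions on $X$,
with the compact-open topology.

A space $X$ is \emph{stratifiable}, or $M_3$, if one can assign to each $y\in X$ open
neighborhoods $g(1,y)\spst g(2,y)\spst\cdots$ so that, for each $x\in X$ and each
neighborhood $U$ of $x$, there are $n\in\N$ and an open neighborhood $V$ of $x$ with
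\begin{equation}\label{strat}
(\forall y\in X)\quad g(n,y)\cap V\neq\emptyset\ \Longrightarrow\ y\in U.
\end{equation}
We call $g$ a \emph{stratifying function}. (This is Heath's form of the
definition; see \cite{GruHB}.)
A family $\cB$ of subsets of $X$ is \emph{closure-preserving} if
$\cl{\bigcup\cB'}=\bigcup\{\cl{B} : B\in\cB'\}$ for all $\cB'\sbst\cB$.
The space $X$ is $M_1$ if it has a base which is a countable union of
closure-preserving families.

Metrizable spaces are $M_1$, and $M_1$ spaces are stratifiable.
In 1961, Ceder \cite{Ceder} asked whether all stratifiable spaces are $M_1$.
Gruenhage \cite{Gru76} and Junnila \cite{Jun} obtained a positive answer when
closed neighborhoods are allowed in place of open sets.
The answer to the original question is positive for first countable spaces
(It\=o \cite{Ito}) and, more generally, for $k$-spaces (Mizokami and Shimane \cite{MS}).
A survey is given in \cite{Gru07}.\footnote{A counterexample for general spaces is
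announced in the preprint \cite{CW}. We have not checked it, and nothing below depends on it.}

The best known test case for this problem is a topological group.
For a Polish space $X$, two weak forms of metrizability hold in $C_k(X)$.
Tsaban and Zdomskyy \cite{TZ} proved that it has a strong form of the
\emph{Pytkeev property}. The latter property asserts that whenever $y\in\cl{A}\sm A$,
some countable family of infinite subsets of $A$ has a member inside every
neighborhood of $y$. Gartside and Reznichenko \cite{GR} proved that it is stratifiable.
The group $C_k(\NN)$ is not a $k$-space, its natural bases are not
$\sigma$-closure-preserving, and it was proposed as a counterexample
\cite{Pearl, Gru07}. Positive results were obtained for $\sigma$-compact
Polish $X$ \cite{GT}, and for a topology on $C(\NN)$ strictly coarser than the
compact-open one \cite{Tam}.

We show in Section \ref{StratSec} that no group is a counterexample:
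\emph{every stratifiable topological group is $M_1$}.
The group need not be abelian or separable, and no convergence property is assumed.
The proof rests on a dichotomy. Either the group is metrizable, or it is a
countable union of closed sets which are nowhere dense in a strong sense.
In the second case, these sets allow us to enlarge closed neighborhoods to regular
closed ones, without losing closure preservation.

\medskip

Stratifiable spaces are monotonically normal. In Section \ref{MNSec} we prove that
a monotonically normal group is $M_1$, unless all of its countable subsets are
closed. Thus, the three properties coincide for groups with the Pytkeev property, and
for topological vector spaces. We also give a monotonically normal group of countable
pseudocharacter which is not stratifiable. This settles two questions recorded in \cite{LR}.
Finally, the same method shows that the countable power of every stratifiable
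space is $M_1$ (Section \ref{ProdSec}).

\section{Stratifiable group topologies}\label{StratSec}

A subset of a space $X$ is \emph{$\sigma$-discrete} if it is a countable union of
closed discrete subsets of $X$. A family of closed sets is closure-preserving
if and only if the union of each of its subfamilies is closed.

We use the following classical facts about a stratifiable space $X$.
Proofs of the first four can be found in \cite[Section 5]{GruHB}.
\begin{enumerate}
\item[(S1)] $X$ is paracompact and perfectly normal. Its subspaces and its countable
powers are stratifiable.
\item[(S2)] (Heath) $X$ has a network $\cN=\bigcup_n\cN_n$, where each $\cN_n$ is a discrete
family of closed sets. We may take $\cN$ to be closed under finite intersections.
\item[(S3)] (Gruenhage \cite{Gru76}, Junnila \cite{Jun}) There are closure-preserving families
$\cB_1,\cB_2,\dots$ of closed sets such that, for each neighborhood $U$ of a point $x$,
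some $B\in\bigcup_j\cB_j$ satisfies $x\in\Int B\sbst B\sbst U$.
\item[(S4)] (Heath, Lutzer and Zenor \cite{HLZ}) $X$ is \emph{monotonically normal}:
one can assign to each open $U$ and each $x\in U$ an open set $\mu(x,U)$, with
$x\in\mu(x,U)\sbst U$, so that
$$\mu(x,U)\cap\mu(y,V)\neq\emptyset\ \Longrightarrow\ x\in V\mbox{ or }y\in U.$$
\item[(S5)] (Borges and Wehrly \cite{BW}) If $O_x$ is an open neighborhood of $x$ for each
$x\in X$, then there is a closed discrete $D\sbst X$ with $X=\bigcup_{x\in D}O_x$.
\end{enumerate}
By (S1), each point is the intersection of a decreasing sequence of closed neighborhoods.
By \eqref{strat}, if $x\in g(n,y_n)$ for all $n$, then $y_n\to x$.

\begin{thm}\label{main}
Every stratifiable topological group is $M_1$.
\end{thm}
\begin{proof}
The first half of the proof does not involve the group operation.
Until the end of Lemma \ref{criterion}, $X$ is a stratifiable space,
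$g$ is a stratifying function for $X$, and $\cN$ and $\cB_1,\cB_2,\dots$ are as above.

We begin with some standard tools. Item (2) is due to It\=o \cite{Ito}.

\begin{lem}\label{tools}
\mbox{}
\begin{enumerate}
\item Each $A\sbst X$ has a dense subset which is $\sigma$-discrete in $X$.
\item For each closure-preserving family $\cC$ of closed sets, there is a $\sigma$-discrete
set $Q$ such that $Q\cap C$ is dense in $C$ for all $C\in\cC$.
\item For each $\sigma$-discrete set $Q$, there are open sets $O_q\ni q$, $q\in Q$, such that
for each $S\sbst Q$, the indexed family $(O_q)_{q\in S}$ is locally finite at all
points outside $\cl{S}$.
\item Each point has a closure-preserving local base consisting of closed neighborhoods.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Pick a point in $N\cap A$, for each $N\in\cN$ which meets $A$.

(2) The set $P(x)=X\sm\bigcup\{C\in\cC : x\notin C\}$ is an open neighborhood of $x$.
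For each $N\in\cN$, pick $q_N\in N$ with $N\sbst P(q_N)$, if there is such a point.
Let $Q$ be the set of these points.
Assume that $x\in C\cap U$, where $C\in\cC$ and $U$ is open.
Take $N\in\cN$ with $x\in N\sbst U\cap P(x)$. Then $q_N$ is defined, and belongs to $U$.
As $P(q_N)$ meets $C$, we have $q_N\in C$.

(3) Partition $Q$ into closed discrete sets $Q_n$. By paracompactness, there is for each $n$
a discrete family $(O_q)_{q\in Q_n}$ of open sets with $q\in O_q\sbst g(n,q)$.
For $x\notin\cl{S}$, apply \eqref{strat} to $U=X\sm\cl{S}$.
The resulting neighborhood $V$ misses $O_q$ for all $q\in S\cap\bigcup_{m\ge n}Q_m$.

(4) Let $W_1\spst W_2\spst\cdots$ be closed neighborhoods of $x$ with intersection $\{x\}$.
The sets $B\cap W_j$, where $j\in\N$, $B\in\cB_j$, and $x\in\Int B$, form a local base at $x$.
A nonempty union of such sets contains $x$, and has the form $\bigcup_jF_j$ for closed
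sets $F_j\sbst W_j$. It is therefore closed.
\end{proof}

The next notion comes from the work of Mizokami and Shimane \cite{MS},
where a condition of this kind is imposed at the boundary points of all open sets.
We will need it for countably many sets only, and will be free to choose these sets.

\begin{defn}\label{thin}
A closed set $Z\sbst X$ is \emph{thin at} a point $x\in X$ if there is a closure-preserving
family $\cF$ of closed sets such that
$x\in F=\cl{F\sm Z}$ for all $F\in\cF$,
and each neighborhood of $x$ contains a member of $\cF$.
The set $Z$ is \emph{thin} if it is thin at every point.
\end{defn}

If $x\notin Z$, then $\cF=\{\{x\}\}$ is as required.
Since we may discard all members of $\cF$ not contained in a given neighborhood of $x$,
the union of a discrete family of thin sets is thin.

\begin{lem}\label{sources}
Let $Z\sbst X$ be closed.
\begin{enumerate}
\item If $x$ is the unique accumulation point of some set $S\sbst X\sm Z$, then $Z$ is thin at $x$.
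\item If $Z$ is nowhere dense, and first countable as a subspace, then $Z$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the sets $\{x\}\cup(S\cap U)$, where $U$ is a neighborhood of $x$.

(2) We may assume that $Z\neq\emptyset$, and that $g(1,y)=X$ for all $y$.
Write $g(n,Z)=\bigcup_{z\in Z}g(n,z)$.
For each $a\notin Z$, there is by \eqref{strat} a number $m(a)$ with $a\notin\cl{g(m(a),Z)}$. Let
$$O_a=g(m(a),a)\sm\cl{g(m(a),Z)}.$$
By (S5), there is a closed discrete subset $D$ of the space $X\sm Z$ with
$X\sm Z=\bigcup_{a\in D}O_a$.
For $a\in D$, let $n(a)$ be the largest $n$ with $a\in g(n,Z)$, and pick $\rho(a)\in Z$
with $a\in g(n(a),\rho(a))$. For $z\in Z$, let $\rho(z)=z$.

We claim that $\cl{D}=D\cup Z$, and that $\rho:D\cup Z\to Z$ is continuous.
Let $U$ be a neighborhood of a point $z\in Z$, and take $n$ and $V$ as in \eqref{strat},
with $V\sbst U\cap g(n,z)$.
Pick $w\in V\sm Z$, and $a\in D$ with $w\in O_a$. As $w\in g(n,Z)$, we have $m(a)>n$.
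Thus, $w\in g(n,a)\cap V$, and so $a\in U$. This proves that $z\in\cl{D}$.
Next, each $a\in D\cap V$ has $n(a)\ge n$, so that $a\in g(n,\rho(a))\cap V$, and $\rho(a)\in U$.
Thus, $\rho$ is continuous at $z$. The points of $D$ are isolated in $D\cup Z$, and the claim follows.

Fix $x\in Z$, and a local base $V_1\spst V_2\spst\cdots$ at $x$ in $Z$,
consisting of relatively open sets. For $n\in\N$ and an open set $O\spst\cl{V_n}$, let
$$F(n,O)=\cl{V_n}\cup\left(D\cap\rho\inv[V_n]\cap O\right).$$
By the claim, $F(n,O)$ is the closure of $D\cap\rho\inv[V_n]\cap O$.
Each neighborhood of $x$ contains a set of this form.
Consider a nonempty family of such sets, and let $n$ be the least index which occurs in it.
Its union consists of $\cl{V_n}$ and a subset of $D\cap\rho\inv[V_n]$.
All accumulation points of this subset lie in $\cl{V_n}$, and thus the union is closed.
\end{proof}

Say that an open set $O$ is \emph{$k$-small} if $\{y\in O : O\sbst g(k,y)\}$ is dense in $O$.
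Open subsets of $k$-small sets are $k$-small.
For groups, we will apply the next lemma with thin sets alone.
The small sets are included for use in Section \ref{ProdSec}.

\begin{lem}\label{criterion}
Assume that for each $k$, $X$ is covered by its $k$-small open sets together with
countably many thin sets. Then $X$ is $M_1$.
\end{lem}
\begin{proof}
For all $j,k\in\N$, we enlarge the members of $\cB_j$ to obtain a closure-preserving
family $\cR_{j,k}$ of regular closed sets.
Fix $j$ and $k$. Let $Z_1,Z_2,\dots$ be thin sets, covering all points which lie in no $k$-small set.

We construct a tree $T$ of finite sequences of points of $X$.
The length of a sequence $t$ is denoted by $|t|$. If $t$ is nonempty, then $x_t$ is its last entry,
and we say that $t$ is \emph{terminal} if $x_t$ lies in a $k$-small set.
Each $t\in T$ will be given an open set $O_t$, a closure-preserving family $\cC_t$ of closed
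subsets of $\cl{O_t}$, and a $\sigma$-discrete set $Q_t\sbst O_t$.
The immediate successors of $t$ in $T$ will be the sequences $t\cat q$, $q\in Q_t$.

Let $O_\emptyset=X$. Given $t\in T$ and $O_t$, define $\cC_t$ as follows.
\begin{enumerate}
\item[(a)] If $t$ is terminal, then $\cC_t=\{\cl{O_t}\}$.
\item[(b)] If $t=\emptyset$, then $\cC_t=\cB_j$.
\item[(c)] If $t$ is not terminal and $|t|=2n-1$, $n\in\N$, then $\cC_t$ is a family of subsets
of $O_t$ witnessing that $Z_n$ is thin at $x_t$.
\item[(d)] If $t$ is not terminal and $|t|=2n$, $n\in\N$, then $\cC_t$ is a closure-preserving
local base at $x_t$, consisting of closed neighborhoods contained in $O_t$.
\end{enumerate}
In case (a), let $Q_t=\emptyset$. Otherwise, use Lemma \ref{tools}(2) to choose
$Q_t\sbst O_t$ such that $Q_t\cap C$ is dense in $C$ for all $C\in\cC_t$.
In case (c), $C\sm Z_n$ is dense and open in $C$ for each $C\in\cC_t$, so we may take
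$Q_t$ disjoint from $Z_n$.
Choose open sets $O_{t\cat q}\ni q$, $q\in Q_t$, as in Lemma \ref{tools}(3), and shrink them so that:
\begin{enumerate}
\item[(i)] $\cl{O_{t\cat q}}\sbst O_t\cap g(|t|+1,q)$;
\item[(ii)] if $|t|=2n-1$, then $\cl{O_{t\cat q}}\cap Z_n=\emptyset$;
\item[(iii)] if $t\cat q$ is terminal, then $O_{t\cat q}$ is $k$-small.
\end{enumerate}

A \emph{selection} consists of a set $T'\sbst T$ and sets $C_t\in\cC_t$, $t\in T'$, such that
$\emptyset\in T'$, and $t\cat q\in T'$ exactly when $t\in T'$ and $q\in Q_t\cap C_t$.
Let $\cR_{j,k}$ be the family of all sets $\bigcup_{t\in T'}C_t$ obtained from selections.

\smallskip\noindent\emph{Step 1: Each union of members of $\cR_{j,k}$ is closed.}
Consider any family of selections. For $t\in T$, let $C^*_t$ be the union of the sets
$C_t$ chosen at $t$ by these selections. This set is closed, and possibly empty. Let
$$E_t=\bigcup\{C^*_s : t\sbst s\in T\}.$$
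By (i), $E_t\sbst\cl{O_t}$. By the definition of a selection,
$$E_t=C^*_t\cup\bigcup\{E_{t\cat q} : q\in Q_t\cap C^*_t\}.$$
We must show that $E_\emptyset$ is closed. Assume that $y\in\cl{E_\emptyset}\sm E_\emptyset$.
For each $t$, $y\notin C^*_t$, and thus the family $(\cl{O_{t\cat q}})_{q\in Q_t\cap C^*_t}$
is locally finite at $y$.
It follows that if $y\in\cl{E_t}$, then $y\in\cl{E_{t\cat q}}$ for some $q\in Q_t$.
We obtain an infinite branch $t_1\sbst t_2\sbst\cdots$ in $T$, with $|t_n|=n$ and
$y\in\cl{O_{t_n}}$ for all $n$.

By (ii), $y$ belongs to no $Z_n$. Thus, $y$ lies in a $k$-small set $O$.
By (i), $y\in g(n,x_{t_n})$ for all $n$, and so $x_{t_n}\to y$.
Take $n$ with $x_{t_n}\in O$. Then $t_n$ is terminal and has no successors, a contradiction.

\smallskip\noindent\emph{Step 2: $R=\cl{\Int R}$ for each $R\in\cR_{j,k}$.}
By Step 1, $R$ is closed. Let $R=\bigcup_{t\in T'}C_t$, and fix $t\in T'$.
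We check that $C_t\sbst\cl{\Int R}$. This is clear when $t$ is terminal.
Otherwise, $Q_t\cap C_t$ is dense in $C_t$, and it suffices to consider a point $q\in Q_t\cap C_t$.
If $|t|$ is odd, then $C_{t\cat q}$ is a neighborhood of $q$, by (a) or (d), and so $q\in\Int R$.
This settles all nodes of odd length.
If $|t|$ is even, then $t\cat q$ has odd length, and $q\in C_{t\cat q}\sbst\cl{\Int R}$.

\smallskip\noindent\emph{Step 3: The interiors of the members of $\bigcup_{j,k}\cR_{j,k}$ form a base.}
Let $W$ be a neighborhood of a point $x$, and let $U$ be a neighborhood of $x$ with $\cl{U}\sbst W$.
Take $k$ and an open set $V$, with $x\in V\sbst U$, such that \eqref{strat} holds for $n=k$.
Take $j$ and $C_\emptyset\in\cB_j$ with $x\in\Int C_\emptyset\sbst C_\emptyset\sbst V$.

In the tree built for $j$ and $k$, extend $C_\emptyset$ to a selection, level by level,
so that $C_t\sbst V$ for all nonterminal $t\in T'$.
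This is possible, since $x_t\in V$ for each nonempty node $t$ that we reach.
If $t\in T'$ is terminal, then $O_t$ is $k$-small and meets $V$.
By \eqref{strat}, a dense subset of $O_t$ is contained in $U$, and so $C_t=\cl{O_t}\sbst\cl{U}$.
The resulting set $R$ satisfies $x\in\Int R\sbst R\sbst W$.

\smallskip
By Steps 1 and 2, each family $\{\Int R : R\in\cR_{j,k}\}$ is closure-preserving.
\end{proof}

We turn to groups. A subset $P$ of a topological group is \emph{precompact} if, for each
neighborhood $U$ of $e$, finitely many left translates of $U$ cover $P$.
Equivalently, for each such $U$ and all $p_1,p_2,\ldots\in P$, there are $i<j$ with $p_i\inv p_j\in U$.

\begin{lem}\label{precompact}
Let $P$ be a countable precompact subset of a monotonically normal group $G$, with
$e\in\cl{P}\sm P$. Then some sequence in $P$ converges to $e$.
\end{lem}
\begin{proof}
For $p\in P$, the set $W_p=p\cdot\mu(p\inv,G\sm\{e\})$ is a neighborhood of $e$.
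As $P$ is countable, there is a sequence in $P$ which is eventually inside each $W_p$.
Assume that it does not converge to $e$.
Then there are a symmetric open neighborhood $U$ of $e$, and a subsequence $p_1,p_2,\dots$
lying outside $U$, such that $p_j\in W_{p_i}$ whenever $i<j$. For $i<j$,
$$p_i\inv p_j\in\mu(p_i\inv,G\sm\{e\}).$$
Since $p_i\inv\notin U$, the set on the right is disjoint from $\mu(e,U)$.
Thus, the neighborhood $\mu(e,U)$ witnesses that $P$ is not precompact.
\end{proof}

The remaining lemma is the dichotomy mentioned in the introduction.
Its proof is modeled on the metrization theorems of Nyikos \cite{Ny} and of
Banakh and Zdomskyy \cite{BZ}, where products of members of a countable network at $e$ turn out to
be neighborhoods. Those theorems use convergent sequences.
Their role is played here by sets with a unique accumulation point, which we have to construct.

\begin{lem}\label{dichotomy}
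Each stratifiable group $G$ is metrizable or a countable union of thin sets.
\end{lem}
\begin{proof}
Let $\cN=\bigcup_n\cN_n$ be a network for $G$ as in (S2), closed under finite intersections.
For each $n$, the union of the thin members of $\cN_n$ is thin.
We may therefore assume that some point $x$ lies in no thin member of $\cN$.
We prove that $G$ is first countable. By the Birkhoff--Kakutani Theorem, it is then metrizable.

Only countably many members of $\cN$ contain $x$.
Thus, there are closed sets $Z_1\spst Z_2\spst\cdots$, none of them thin, such that each
neighborhood of $x$ contains some $Z_k$. Let
$$N_k=\cl{Z_k\inv Z_k}.$$
The sets $N_k$ are closed, symmetric, and decreasing. They contain $e$, and each neighborhood of $e$
contains one of them. Moreover:
\begin{itemize}
\item[$(*)$] If $e$ is the unique accumulation point of a set $S$, then $S$ meets every $N_k$.
\end{itemize}
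Indeed, let $z\in Z_k$ be a point at which $Z_k$ is not thin.
By Lemma \ref{sources}(1), $zS$ meets $Z_k$. Thus, $S$ meets $z\inv Z_k\sbst N_k$.

\smallskip\noindent\emph{Case 1: No $N_k$ is precompact.}
It suffices to show that for each $m$, $N_mN_m$ is a neighborhood of $e$, for then these sets form
a local base. Assume that this fails for $m$.
By Lemma \ref{tools}(1), there are closed discrete sets $Q_1,Q_2,\dots$, disjoint from $N_mN_m$,
with $e\in\cl{\bigcup_jQ_j}$.
Let $W_1\spst W_2\spst\cdots$ be closed neighborhoods of $e$ with intersection $\{e\}$.

Fix $k\ge m$. There are a neighborhood $U_k$ of $e$ and points $u_{k,1},u_{k,2},\ldots\in N_k$
such that $u_{k,i}\inv u_{k,j}\notin U_k$ for $i<j$.
Take a symmetric open neighborhood $V_k\sbst W_k$ of $e$ with $V_k^4\sbst U_k$.
Each set $yV_k$, $y\in G$, meets at most one of the sets $u_{k,j}V_k$, $j\in\N$. Therefore,
$$S_k=\bigcup_{j\in\N}u_{k,j}\,(Q_j\cap V_k)$$
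is closed and discrete. Let $S=\bigcup_{k\ge m}S_k$.
If $u\in N_k$ and $uq\in N_m$, then $q\in N_mN_m$. Thus, $S\cap N_m=\emptyset$, and in
particular $e\notin S$.

Let $U$ be a neighborhood of $e$. Take $k\ge m$ with $N_k\sbst U$, and then $j$ and
$q\in Q_j\cap V_k\cap U$. The point $u_{k,j}q$ belongs to $S\cap UU$. It follows that $e\in\cl{S}$.

Now let $y\neq e$. Take $l$ with $y\notin W_l$, and a symmetric neighborhood $U$ of $e$ with
$UUy\cap W_l=\emptyset$. For all large enough $k$,
$$S_k\sbst N_kW_k\sbst UW_l,$$
and thus $S_k$ misses $Uy$. The finitely many remaining sets $S_k$ are closed and discrete.
Hence, $e$ is the unique accumulation point of $S$. This contradicts $(*)$.

\smallskip\noindent\emph{Case 2: Some $N_k$ is precompact.}
We claim that for each $m$, there is a finite set $E$ with $Z_k\sbst EN_m$.
Otherwise, there are $z_1,z_2,\ldots\in Z_k$ such that the set
$$P=\{z_i\inv z_j : i<j\}$$
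is disjoint from $N_m$. As $P\sbst N_k$, it is precompact.
Applying the precompactness of $N_k$ to the points $z_1\inv z_i$, we see that $e\in\cl{P}$.
By Lemma \ref{precompact}, some sequence in $P$ converges to $e$. This contradicts $(*)$.

Let $z\in Z_k$ and $m\in\N$, and take $E$ as in the claim. The set
$$Z_k\sm\bigcup\{aN_m : a\in E,\ z\notin aN_m\}$$
is a neighborhood of $z$ in $Z_k$, and is contained in $zN_mN_m$.
It follows that $Z_k$ is first countable.
Since $Z_k$ is not thin, Lemma \ref{sources}(2) implies that it has nonempty interior.
Thus, $G$ has a point of countable character, and is therefore first countable.
\end{proof}

Metrizable spaces are $M_1$. Theorem \ref{main} now follows from Lemmas \ref{dichotomy} and \ref{criterion}.
\end{proof}

\begin{cor}
The following groups, and all of their subgroups, are $M_1$:
\begin{enumerate}
\item $C_k(X)$, where $X$ is Polish;
\item the free abelian topological group over a stratifiable space.
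\end{enumerate}
\end{cor}
\begin{proof}
These groups are stratifiable, by theorems of Gartside and Reznichenko \cite{GR} and of
Sipacheva \cite{Sip}, respectively.
\end{proof}

\section{Monotonically normal group topologies}\label{MNSec}

A monotonically normal group need not be stratifiable; see, e.g., \cite{Gar99}.
It is stratifiable if it is separable (Gartside), or if it is a topological vector space
(Shkarin \cite{Sh}). Whether a nontrivial convergent sequence suffices, and whether countable
pseudocharacter does, are among the open questions collected by Lipin and Reznichenko \cite{LR}.
The first question has a positive answer, under a weaker hypothesis and with a stronger conclusion.

\begin{thm}\label{MN}
Every monotonically normal topological group with a nonclosed countable subset is $M_1$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, it suffices to find a stratifying function for the given group $G$.
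Heath, Lutzer and Zenor \cite{HLZ} proved that $X$ is stratifiable whenever $X\x(\omega+1)$ is
monotonically normal. We follow their idea, using translations in place of the second factor.

Take a countable set $S=\{s_1,s_2,\dots\}$ with $e\in\cl{S}\sm S$.
For $s\in S$, let $W_s$ be a symmetric open neighborhood of $e$ with $s\notin W_s^3$.
For $y\in G$, define open neighborhoods of $y$ by
$$h(s,y)=\mu(ys,ysW_s)\,s\inv,\qquad g(n,y)=\bigcap_{i\le n}h(s_i,y).$$

Let $U$ be a neighborhood of a point $x$. Take a symmetric open neighborhood $O$ of $e$
with $xOO\sbst U$, and then $s=s_n\in S$ with $xs\in\mu(x,xO)$. In particular, $s\in O$.
The set
$$V=\left(\mu(x,xO)\cap xsW_s\right)s\inv$$
is an open neighborhood of $x$.

Assume that $z\in g(n,y)\cap V$. Then $zs\in\mu(x,xO)\cap\mu(ys,ysW_s)$.
Thus, $x\in ysW_s$ or $ys\in xO$. In the first case, as $zs\in ysW_s\cap xsW_s$,
$$s=(x\inv ys)\cdot\left((ys)\inv zs\right)\cdot\left((zs)\inv xs\right)\in W_s^3,$$
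which is impossible. Thus, $y\in xOs\inv\sbst U$, and \eqref{strat} holds.
\end{proof}

The Pytkeev property implies countable tightness. Each nondiscrete space of countable tightness,
and each nonzero real topological vector space, has a nonclosed countable subset.
Thus, we obtain the following.

\begin{cor}
Let $G$ be a topological group of countable tightness (for example, one with the Pytkeev property),
or a real topological vector space (for example, $C_k(X)$ for an arbitrary space $X$).
The following are equivalent:
\begin{enumerate}
\item $G$ is monotonically normal.
\item $G$ is stratifiable.
\item $G$ is $M_1$.\hfill\qed
\end{enumerate}
\end{cor}

The second question has a negative answer.

\begin{thm}\label{example}
There is a monotonically normal abelian group in which all points are $G_\delta$ sets,
and which is not stratifiable.
\end{thm}
\begin{proof}
Let $G$ be the group of all countable subsets of $\N\x\omega_1$, with symmetric difference as addition.
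As a local base at $\emptyset$, take the subgroups
$$H(n,\alpha)=\{x\in G : x\sbst[n,\infty)\x[\alpha,\omega_1)\},\qquad n\in\N,\ \alpha<\omega_1.$$
Since $\bigcap_nH(n,0)=\{\emptyset\}$, this is a Hausdorff group topology, and points are $G_\delta$ sets.

For an open set $U$ and $x\in U$, choose $n$ and $\alpha$ with $x\sbst\N\x\alpha$ and
$x+H(n,\alpha)\sbst U$. Let $\mu(x,U)=x+H(n,\alpha)$.
Assume that $z$ belongs to this set and to $\mu(y,V)=y+H(m,\beta)$, where without loss of
generality $\alpha\le\beta$.
Then $x=z\cap(\N\x\alpha)$ and $y=z\cap(\N\x\beta)$, so that $x\sbst y\sbst z$.
As $y\sm x\sbst z\sm x\in H(n,\alpha)$, we have $y\in U$. Thus, $G$ is monotonically normal.

Assume that $g$ is a stratifying function for $G$. Let $x_1=\emptyset$.
Given $x_i$, choose $n_i$ and $\alpha_i$, larger than those chosen earlier, with
$x_i+H(n_i,\alpha_i)\sbst g(i,x_i)$. Let $x_{i+1}=x_i\cup\{(n_i,\alpha_i)\}$.
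The point $x=\bigcup_ix_i$ belongs to $g(i,x_i)$ for all $i$, and so $x_i\to x$.
But for $\alpha>\sup_i\alpha_i$, the neighborhood $x+H(1,\alpha)$ contains no $x_i$, a contradiction.
\end{proof}

In this example, the local base $\{H(n,\alpha) : n\in\N,\alpha<\omega_1\}$ is closure-preserving.
Indeed, its members are closed under taking subsets, and each $y\in G$ has a neighborhood
consisting of supersets of $y$. We do not know the answer to the following.

\begin{prob}
Does every monotonically normal topological group have a closure-preserving local base
of open sets at $e$?
\end{prob}

\section{The product topology}\label{ProdSec}

A space $X$ is stratifiable if and only if $X^\N$ is monotonically normal \cite{HLZ}.
Heath and Junnila \cite{HJ} proved that every stratifiable space is a closed subspace of some
$M_1$ space. We show that its own countable power is such a space.
Thus, the three properties coincide for countable powers, too.

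\begin{thm}\label{power}
A space $X$ is stratifiable if and only if $X^\N$ is $M_1$.
\end{thm}
\begin{proof}
Subspaces of $M_1$ spaces are stratifiable. For the converse, let $g$ be a stratifying function for $X$.
If $X$ is compact, then it has a countable network by (S2), and $X^\N$ is metrizable.
Otherwise, being paracompact, $X$ has an infinite closed discrete subset $\{u_1,u_2,\dots\}$,
enumerated without repetitions. The formula
$$g'(k,y)=g(k,y_1)\x\dots\x g(k,y_k)\x X\x X\x\cdots$$
defines a stratifying function for $X^\N$. We verify the hypothesis of Lemma \ref{criterion} for $g'$.
Fix $k$, and identify $X^\N$ with $X^k\x P$, where $P$ is a copy of $X^\N$.

\begin{lem}\label{cylinder}
If $Z$ is closed and nowhere dense in $X^k$, then $Z\x P$ is thin in $X^k\x P$.
\end{lem}
\begin{proof}
Let $(x,p)\in Z\x P$. Take closed discrete sets $Q_1,Q_2,\ldots\sbst X^k$, whose union is a dense
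subset of $X^k\sm Z$. Take closed neighborhoods $W_1\spst W_2\spst\cdots$ of $x$ with intersection $\{x\}$.
Let $p^{i,j}$ be the point obtained from $p$ by changing its $i$th coordinate to $u_j$.
For each $i$, the set
$$S_i=\bigcup_{j\in\N}(Q_j\cap W_i)\x\{p^{i,j}\}$$
is closed, discrete, and disjoint from $Z\x P$.

Each neighborhood of $p$ contains $\{p^{i,j} : j\in\N\}$ for all large enough $i$.
As $x\in\cl{\bigcup_jQ_j}$, it follows that $(x,p)$ is an accumulation point of $\bigcup_iS_i$.
Every other point has a neighborhood which misses all but finitely many of the sets $S_i$.
Apply Lemma \ref{sources}(1).
\end{proof}

Let $\cN=\bigcup_n\cN_n$ be a network for $X^k$ as in (S2). For $N\in\cN$, let $N^*$ be the closure of
$$\{y\in N : N\sbst g(k,y_1)\x\dots\x g(k,y_k)\}.$$
The sets $N^*$ cover $X^k$. As $N^*\sbst N$, each set $(\Int N^*)\x P$ is $k$-small for $g'$.
For each $n$, the set
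$$Z_n=\bigcup\{N^*\sm\Int N^* : N\in\cN_n\}$$
is closed and nowhere dense in $X^k$.
By Lemma \ref{cylinder}, the sets $Z_n\x P$ are thin.
Together with the $k$-small sets, they cover $X^\N$.
\end{proof}

\end{document}
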